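# Pomeron effective intercept and the $x$-slope of $F_2(x,Q^2)$ in DIS: a $\ln^3(1/x)$ bound from local commutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regge models with unit Pomeron intercept predict that the rise of the proton structure function $F_2(x,Q^2)$ is damped as $x\to0$. We prove this damping without a model. It is shown that $F_2$, averaged over a bin in $x$ and a fixed interval of $Q^2$, cannot grow faster than $\ln^3(1/x)$. The assumptions are those of a local field theory with a mass gap, together with two short-distance conditions that are weaker than the predictions of asymptotic freedom. Vector dominance, Pomeron universality and analyticity in the momentum transfer are not assumed. It follows that there is no Regge singularity to the right of $j=1$ at $t=0$, and that the derivative $B_x=\partial\ln F_2/\partial\ln(1/x)$ cannot remain above any positive constant.

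## 1 Introduction

The steep rise of the proton structure function at small $x$ is usually summarized by a power law and a Pomeron intercept,
$$F_2\propto x^{-\lambda},\qquad \alpha_{\cal P}(0)=1+\lambda .\tag{1}$$
Its local measure is the $x$-slope $B_x=\partial\ln F_2/\partial\ln(1/x)$. The H1 Collaboration found this slope to be positive and compatible with a constant in $x$ for $x<0.01$ [1].

Desgrolard, Lengyel and Martynov [2] showed that the measured slopes are also described by three Regge models with $\alpha_{\cal P}(0)=1$. In these models $B_x\to0$ when $x\to0$ at fixed $Q^2$. That prediction rests on the hypothesis that photons and hadrons see the same Pomeron. As noted in [2], the Froissart–Martin bound [3,4] had not been proved for photons.

The difficulty is that, to lowest order in $\alpha$, unitarity is linear in the Compton amplitude and does not limit its partial waves. It has been stressed that the hadronic proof does not extend off the mass shell [5], that no rigorous bound on $F_2$ is known [6], and that there may be no unitarity bound at all [7]. The two-Pomeron model [8] makes use of this freedom.

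The closest earlier result comes from Gribov's formula [9],
$$\sigma^{\gamma^*p}=\frac{\alpha}{3\pi}\int\frac{R(s)\,s\,ds}{(Q^2+s)^2}\,\sigma_s(W^2).\tag{2}$$
Here $R$ is the $e^+e^-$ annihilation ratio and $\sigma_s$ is the cross section of a hadronic state of squared mass $s$. One assumes an unsubtracted dispersion relation in the masses and neglects transitions between different masses. Applying the Froissart bound to each $\sigma_s$ and cutting the integral at $s\sim W^2$ then gives a $\ln^3$ growth [10]; see also [11] for the dipole picture. Gotsman, Levin and Maor [10] lowered the exponent to $5/2$ by further assuming an eikonal dipole cross section with a DGLAP gluon density. These estimates depend on their dynamical hypotheses. To our knowledge, power growth has not been excluded from general principles.

Here we prove the $\ln^3(1/x)$ bound, with local commutativity taking over the role of nonlinear unitarity. The assumptions and the theorem are given in Section 2, and the proof in Section 3. The consequences for the slope and the intercept are compared with the Regge models in Section 4.

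Several tools are borrowed. The division into central and peripheral collisions is Froissart's [3]. The use of positivity to control the periphery is Martin's [4], and bounded local operators were applied to the hadronic problem by Epstein, Glaser and Martin [12]. The proton states are built as in Haag–Ruelle theory [13]. The use of opposite spacelike wedges is inspired by the chaos and causality bounds of [14].

## 2 Local field theory for the proton structure function

### 2.1 Assumptions and the bound

The proton mass is set to one. For space-time points $z$ we use $u=z^0+z^3$, $v=z^0-z^3$ and $z_\perp$, so that
$$z^2=uv-z_\perp^2,\qquad q\cdot z=q_uu+q_vv-q_\perp\cdot z_\perp,\qquad q^2=4q_uq_v-q_\perp^2 .$$
The symbol $|z|$ is the Euclidean length in these coordinates. For a test function $f$ we put
$$\hat f(q)=\int f\,e^{iq\cdot z}d^4z,\qquad |f|_a=\max_{|\alpha|\le a}\,\sup_z\,(1+|z|)^a|\partial^\alpha f| .$$
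Positive constants $C,c$ are independent of $x$ and may change from line to line. We write $X\asymp Y$ for $cY\le X\le CY$.

The electromagnetic interaction is treated to lowest order. For the strong interaction we assume the following.

**(A1)** The theory is Poincaré invariant, with positive energy $H$, a unique vacuum $\Omega$ and a mass gap $\mu>0$.

**(A2)** There is a bounded operator $A_0$, localized in a bounded region, such that $A_0\Omega$ is a nonzero one-proton state plus a vector whose mass spectrum lies above $1+\delta_0$, with $\delta_0>0$.

**(A3)** The current $J^\mu$ is a hermitian, conserved, covariant, local Wightman field. It commutes with $A_0$ at spacelike separation and obeys polynomial energy bounds. Precisely, put $J=J^1$, $J(f)=\int fJ$ and $J^{(2)}(F)=\int F(z,z')J(z)J(z')$. Then for some $M$ and $l$,
$$\|J(f)\Psi\|\le C|f|_M\|(1+H)^l\Psi\|,\qquad \|J^{(2)}(F)\Psi\|\le C|F|_M\|(1+H)^l\Psi\| .\tag{3}$$

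**(A4)** Some moment of $F_2$ grows with a power of $Q^2$ less than one. That is, for some $N_0\ge0$ and $0<\eta\le1$ and all large $S$,
$$\int_S^{2S}\frac{dQ^2}{Q^2}\int_0^1dx\,x^{N_0}F_2(x,Q^2)\le CS^{1-\eta}.$$

**(A5)** The annihilation ratio is bounded on average: $\int_0^SR(s)\,ds\le CS$.

Assumptions (A1)–(A3) are standard axioms [13], of the kind that underlies the hadronic bound [12]. Conditions (A4) and (A5) concern short distances only. Asymptotic freedom predicts that the moments stay bounded and that $R$ tends to a constant [15]. Since $N_0$ may be arbitrarily large, (A4) is insensitive to a Regge power at small $x$.

Fix any $0<Q_1^2<Q_2^2$ and define
$$\bar F_2(x)=\int_{Q_1^2}^{Q_2^2}dQ^2\int_x^{2x}\frac{dx'}{x'}F_2(x',Q^2),\qquad G(S)=\int_{\mu^2}^\infty\frac{ds}{s}\,\frac{R(s)}{(1+s/S)^2}.$$

**Theorem.** *Under (A1)–(A4), for all sufficiently small $x$,*
$$\bar F_2(x)\le C\ln^2(1/x)\,\big[1+G(1/x)\big].\tag{4}$$
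*If (A5) also holds, then*
$$\bar F_2(x)\le C\ln^3(1/x).\tag{5}$$

Summation over dyadic intervals of $s$ shows that (A5) implies $G(S)\le C\ln S$. It is therefore enough to prove (4).

### 2.2 Proton wave packets

Put $\gamma=Q_1^2/(8x)$ and $n=\lceil\ln\gamma\rceil$, and take $\gamma$ large. We denote by $\varepsilon(r)$ any quantity bounded by
$$C^n(1+r/n)^{-cn}.$$
This class is preserved by multiplication with fixed powers of $\gamma$ or $1+r$. It is also preserved by the substitutions $r\to cr$ and $r\to\sqrt{nr}$, and by integration over $|y|>r$ in any fixed dimension. For any $P$,
$$\varepsilon(Kn)\le\gamma^{-P}\quad\text{if the constant $K$ is large enough.}\tag{6}$$

We use the cutoff functions of Ehrenpreis ([16], Section 1.4). Take a fixed smooth cutoff $\hat h_0$ in momentum space. Convolve it $n$ times with the uniform probability distribution on a centred cube of side $\delta_1/n$, with $\delta_1$ small and fixed. The result $\hat h$ satisfies $0\le\hat h\le1$. It can be made equal to one on a given compact set and supported in a given neighbourhood of that set. We call it an *$n$-cutoff*.

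Letting each derivative fall on a different cube gives $|\partial_i^a\hat h|\le(Cn)^a$ for $a\le n$. In position space,
$$h(z)=h_0(z)\prod_i\left(\frac{\sin(\delta_1z_i/2n)}{\delta_1z_i/2n}\right)^n .$$
Hence, for fixed $a$ and $\alpha$,
$$\|h\|_{L^1}\le C,\qquad |h|_a\le C_a,\qquad |\partial^\alpha h(z)|\le\varepsilon(|z|).\tag{7}$$

After smearing over a small part of the Poincaré group, $A_0\Omega$ lies in the domain of $H^l$ and its one-proton wave function is continuous. After a boost, this wave function is nonzero at rest. A rotated copy of $A_0$ gives a linearly independent spinor at rest. All estimates below hold for both operators, and we sum over the two without indicating it.

Let $\Delta$ be a small ball around the rest momentum of the proton. We choose it so that:

- it avoids the masses above $1+\delta_0$;
- the two spinors are independent on it, and $0.9\le2p_v\le1.1$ there;
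- $\Delta-\Delta$ meets the energy-momentum spectrum only at $0$.

Let $\hat h$ be an $n$-cutoff supported in $\Delta$ and equal to one on the ball $\Delta'$ of half the radius. Define
$$A=\int d^4z\,h(z)A_0(z),\qquad\psi=A\Omega .$$
Then $\psi$ is exactly a one-proton state, and $\|A\|\le C$.

For $y=(V,b)\in\mathbb R^3$, let $A(t,y)$ be the translate of $A$ to $u=t$, $v=V$, $z_\perp=b$. Put $\psi_y=A(0,y)\Omega$. The vector $b$ is the impact parameter.

**Lemma 1.** *For every real $t$ there is a kernel $k_t$ with $|\hat k_t|\le1$ such that*
$$\psi_y=\int d^3y'\,k_t(y')\,A(t,y+y')\Omega,\qquad |k_t(y)|\le C^n\Big(1+\frac{|y|}{n+|t|}\Big)^{-n}.\tag{8}$$

*Proof.* On the mass shell $p_u=(1+p_\perp^2)/(4p_v)$. Let $\hat k_0(p_v,p_\perp)$ be an $n$-cutoff equal to one on the projection of $\Delta$ and supported in $p_v>0$. Put $\hat k_t=\hat k_0e^{-itp_u}$. This factor undoes the translation by $t$, which gives the identity in (8).

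Cauchy's estimate on discs of radius $cn/(n+|t|)$ gives $|\partial_i^ae^{-itp_u}|\le C^n(n+|t|)^a$ for $a\le n$. By the Leibniz rule, $|\partial_i^n\hat k_t|\le C^n(n+|t|)^n$. Integrating by parts $n$ times, and using also $|k_t|\le C$, we obtain the bound. ∎

Write
$$\langle O\rangle_y=(\psi_y,O\psi_y)-\|\psi\|^2(\Omega,O\Omega).$$
Let $|F|_{M;t}$ be the norm $|F|_M$ with the supremum restricted to $|z|+|z'|\ge t/32$.

**Lemma 2.** *For $r=|y|\ge64n$ and $t=\sqrt{nr}$,*
$$|\langle J^{(2)}(F)\rangle_y|\le\varepsilon(r)\,|F|_M+C|F|_{M;t}.\tag{9}$$

*Proof.* Split $F$ smoothly into a part supported in $|z|+|z'|\le t/16$ and a part supported in $|z|+|z'|\ge t/32$. By (3), the second part gives the last term of (9). Let $O$ be the operator belonging to the first part.

Apply Lemma 1 with the time $-t$ if $V\ge0$, and with $+t$ otherwise. This gives $\psi_y={\cal A}\Omega$, where $\cal A$ is a bounded operator with momentum transfer in $\Delta$. The vector ${\cal A}^*\psi_y$ has momenta in $\Delta-\Delta$, so it equals $\|\psi\|^2\Omega$. Therefore
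$$\langle O\rangle_y=(\psi_y,[O,{\cal A}]\Omega).$$

Restrict the integrals defining $\cal A$ to $|y'|\le r/8$ and $|z|\le t/16$. By (3), (7) and (8), the discarded part contributes at most $\varepsilon(r)|F|_M$.

It remains to show that the retained part is spacelike to $O$. The separation $(\delta u,\delta v,\delta b)$ between them has $\delta u$ within $t/2$ of $\mp t$, and $(\delta v,\delta b)$ within $r/4$ of $y$.

- If $|V|\ge r/2$, then $\delta u\,\delta v<0$.
- If $|V|<r/2$, then $|\delta b|>r/2$. Since $t\le r/8$, we also have $|\delta u\,\delta v|\le 9r^2/64$.

In both cases the separation is spacelike, and the commutator vanishes. ∎

### 2.3 Photon wave packets

We choose three profiles.

- $\hat w(q_u)$ is an $n$-cutoff supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$.
- $\hat g(q_\perp)$ is an $n$-cutoff supported in $q_\perp^2\le Q_1^2/2$ and equal to one on a disc $D$ where $q^1\ge Q_1/4$.
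- $\rho\in C_c^\infty(0,\infty)$ is real, fixed and equal to one on $[Q_1^2/9,\,Q_2^2/3]$.

Put
$$f_\omega(z)=e^{-i\omega u}\,w(u)\,g(z_\perp)\,d(v/\omega),\qquad d(v)=\int d\kappa\,\rho(\kappa)e^{i\kappa v}.\tag{10}$$
The operator $J(f_\omega)$ transfers momenta with $|q_u-\omega|\le1$ and $q_v=-\kappa/\omega$, where $\kappa\in{\rm supp}\,\rho$. For $|\omega|>1$ these momenta are spacelike, so $J(f_\omega)$ and its adjoint annihilate $\Omega$.

Let $f$ be any test function with spacelike momenta. Integration over $y$ sets the initial and final proton momenta equal. The hadronic tensor is a positive matrix in the proton spin, and our two spinors are independent. Hence
$$c\int_{\Delta'}d^3p\int d^4q\,|\hat f|^2W^{11}\le\int d^3y\,\|J(f)\psi_y\|^2\le C\int_{\Delta}d^3p\int d^4q\,|\hat f|^2W^{11}.\tag{11}$$
Here $W^{11}$ is spin averaged. With $\nu=p\cdot q$ and $x'=Q^2/2\nu$, it reads
$$W^{11}=\Big(1-\frac{(q^1)^2}{Q^2}\Big)F_1+\Big(p^1+\frac{q^1}{2x'}\Big)^2\frac{F_2}{\nu}.$$

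We need (11) only for $q_u\asymp\gamma$ and $-1\le q_v<0$, where $Q^2\ge q_\perp^2$. Positivity of the transverse and longitudinal cross sections means $0\le2x'F_1\le(1+4x'^2/Q^2)F_2$. It gives
$$W^{11}\ge cF_2/x'\ \ \text{in the bin, for }q_\perp\in D;\qquad W^{11}\le CF_2/x'\ \ \text{for }Q^2\ge1.\tag{12}$$
At fixed $p$ and $q_\perp$, the map $(q_u,q_v)\mapsto(Q^2,\nu)$ is one-to-one in this region. Its Jacobian is $8(p_vq_u+p_u|q_v|)\asymp\gamma\asymp\nu$, so
$$dq_u\,dq_v\asymp dQ^2\,dx'/x'.\tag{13}$$

Put $\Lambda=6Q_2^2/Q_1^2$ and
$$T=\int_\gamma^{\Lambda\gamma}d\omega\int d^3y\,\|J(f_\omega)\psi_y\|^2 .$$
For $p\in\Delta'$ and $q_\perp\in D$, every point of the bin has $\gamma+1<q_u<\Lambda\gamma-1$ and $-q_uq_v\in[Q_1^2/8,\,Q_2^2/4]$. At such a point $|\hat f_\omega|^2\ge c\gamma^2$ whenever $|\omega-q_u|\le\frac12$. Moreover $1/x'\asymp\gamma$. Thus (11)–(13) give
$$T\ge c\,\gamma^3\bar F_2(x).\tag{14}$$

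## 3 Derivation of the bound from local commutativity

We bound $T$ separately outside and inside a disc of radius $b_0=Kn$, where $K\ge64$ is a large constant.

### 3.1 Peripheral collisions

**Proposition 1.** *If $K$ is large enough, the region $|b|>b_0$ contributes at most $1$ to $T$.*

The idea is to write a positive sum rule whose other side is the expectation value of a well localized operator.

*Proof.* **The commutator functional.** Define
$$\sigma(F)=\int_{|b|>b_0}d^3y\,\big\langle J^{(2)}(F-F^T)\big\rangle_y,\qquad F^T(z,z')=F(z',z).$$
Put $M'=M+8$. Lemma 2 and the inequality $|F|_{M;t}\le Ct^{-8}|F|_{M'}$ give $|\sigma(F)|\le C^n|F|_{M'}$. Hence $\sigma$ extends to all $F$ with $|F|_{M'+1}<\infty$.

Write $\bar u=u-u'$ and $\bar v=v-v'$. The functional has two properties.

(a) By locality it is supported in $\bar u\bar v\ge0$. A distribution of finite order annihilates functions whose derivatives up to that order vanish on its support ([16], Theorem 2.3.3). So $\sigma(F)$ depends only on the restriction of $F$ to $\bar u\bar v\ge0$.

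(b) It is invariant under a common shift of $v$ and $v'$, because $V$ is integrated over the whole line. So $\sigma(F)$ depends only on the integral of $F$ over such shifts.

**Positivity.** Fix $Z>1+\max_\Delta p_u$. For $\omega>Z$, the operator $J(f_\omega)^*$ would make $P_u$ negative when acting on $\psi_y$, so it annihilates $\psi_y$. The same is true of $J(f_\omega)$ for $\omega<-Z$. Consequently
$$\sigma(f_\omega^*\otimes f_\omega)=\begin{cases}\ \ \displaystyle\int_{|b|>b_0}d^3y\,\|J(f_\omega)\psi_y\|^2,&\omega>Z,\\[8pt]-\displaystyle\int_{|b|>b_0}d^3y\,\|J(f_\omega)^*\psi_y\|^2,&\omega<-Z.\end{cases}$$
With $N=M'+2$, the integrand of
$$\Sigma=\int_{|\omega|>Z}\frac{d\omega}{2\pi|\omega|}\,\frac{(1-Z^2/\omega^2)^n}{\omega^{2N+1}}\;\sigma(f_\omega^*\otimes f_\omega)\tag{15}$$
is therefore non-negative.

Fix $\theta\in C_c^\infty(\mathbb R)$ with integral one. By (b), we may replace $d(v/\omega)^*d(v'/\omega)$ by
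$$2\pi|\omega|\,\theta(v')\int d\kappa\,\rho(\kappa)^2e^{-i\kappa\bar v/\omega}.$$
The resulting test function has $|\cdot|_{M'+1}$-norm at most $C|\omega|^{2M'+3}$. The $\omega$ integral thus converges in that norm, and $\Sigma=\sigma(\Phi{\cal K})$ with
$$\Phi=w(u)^*g(z_\perp)^*\,w(u')\,g(z'_\perp)\,\theta(v'),$$
$${\cal K}(\bar u,\bar v)=\int d\kappa\,\rho(\kappa)^2\int_{|\omega|>Z}d\omega\,\frac{(1-Z^2/\omega^2)^n}{\omega^{2N+1}}\,e^{i(\omega\bar u-\kappa\bar v/\omega)} .$$

**The kernel is small where the commutator is supported.** For $\bar u,\bar v\ge0$, the exponential is bounded in the upper half of the $\omega$ plane. The two rays can then be deformed into the semicircle $\omega=Ze^{i\beta}$, $0\le\beta\le\pi$. Call the semicircle integral ${\cal K}_+$; it is an entire function of $\bar u$ and $\bar v$. On the semicircle,
$$\big|(1-Z^2/\omega^2)^ne^{i(\omega\bar u-\kappa\bar v/\omega)}\big|=(2\sin\beta)^n\exp\big[-(Z\bar u+\kappa\bar v/Z)\sin\beta\big].\tag{16}$$
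We have $\sup_{0\le s\le1}s^ne^{-csr}\le C^n(1+r/n)^{-n}$. Hence ${\cal K}_+$ and its derivatives of fixed order are $\varepsilon(|\bar u|+|\bar v|)$ throughout $\bar u,\bar v\ge-1$. The lower semicircle gives a function ${\cal K}_-$. It equals $\cal K$ for $\bar u,\bar v\le0$ and obeys the same bounds for $\bar u,\bar v\le1$.

Let $\Theta$ be a smooth step function, equal to $0$ below $-1$ and to $1$ above $0$. Let $\varpi(\bar u,\bar v)$ be a smooth compactly supported function equal to one on $[-1,1]^2$. Put
$${\cal K}^\sharp=\varpi{\cal K}+(1-\varpi)\big[\Theta(\bar u)\Theta(\bar v){\cal K}_++\Theta(-\bar u)\Theta(-\bar v){\cal K}_-\big].$$
This function equals $\cal K$ on $\bar u\bar v\ge0$. By (a), $\Sigma=\sigma(\Phi{\cal K}^\sharp)$.

By (7) and (16), the derivatives of $\Phi{\cal K}^\sharp$ up to order $M'+1$ are $\varepsilon(|z|+|z'|)$. Lemma 2 now gives
$$\Sigma\le\int_{|y|>b_0}d^3y\,\varepsilon(|y|)\le\varepsilon(b_0),$$
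with constants independent of $K$.

On $\gamma\le\omega\le\Lambda\gamma$, the weight in (15) is at least $c\gamma^{-2N-2}$. The peripheral part of $T$ is therefore at most $C\gamma^{2N+2}\varepsilon(Kn)$. The claim follows from (6). ∎

### 3.2 Central collisions

**Proposition 2.** *If $K$ is large enough, the region $|b|\le b_0$ contributes at most $C\gamma^3n^2[1+G(\gamma)]$ to $T$.*

The photon packet has length of order $\gamma$ in $v$, while the proton is short. We cut the packet into a part before the proton, a part after it and a short middle part. The two long parts commute with suitable proton creation operators, so they are bounded by vacuum fluctuations of the current. The middle part probes large $Q^2$ and is controlled by (A4).

*Proof.* Throughout, $\gamma\le\omega\le\Lambda\gamma$.

**Step 1: reduction to a box.** For $F=f_\omega^*\otimes f_\omega$ we have $|F|_a\le C_a\gamma^{2a}$. If $r\ge\gamma^6$ and $t=\sqrt{nr}$, then
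$$|F|_{M;t}\le C_at^{-a}\gamma^{2M+2a}\le Cr^{-4}\quad\text{for }a=2M+24 .$$
By Lemma 2, the region $|V|>\gamma^6$ contributes $O(\gamma)$ to $T$.

Let ${\cal B}=\{|V|\le b_0,\ |b|\le b_0\}$ and $f_{\omega\tau}(z)=f_\omega(u,v+\tau,z_\perp)$. By translation invariance, the rest of the central region contributes at most
$$\frac1{2b_0}\int_\gamma^{\Lambda\gamma}d\omega\int_{|\tau|\le2\gamma^6}d\tau\int_{\cal B}d^3y\,\|J(f_{\omega\tau})\psi_y\|^2 .\tag{17}$$
In this range $|f_{\omega\tau}|_M\le\gamma^{C_0}$, where $C_0$ depends only on $M$. We call a vector *negligible* if its norm is $O(\gamma^{-10})$ uniformly. Negligible vectors contribute $O(1)$ to (17).

**Step 2: cutting the packet.** Put $\ell=\gamma^{\eta/(N_0+3)}$. Choose $\phi\in C_c^\infty(1,2)$ with
$$\int\phi\,d\kappa=1,\qquad\int\kappa^i\phi\,d\kappa=0\quad(1\le i<I).$$
This is possible for any fixed $I$, since the monomials are linearly independent on $(1,2)$. Define
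$$\chi(v)=\int d\kappa\,\phi(\kappa)e^{i\kappa v/\ell}.$$
Then $1-\chi(v)=O(|v/\ell|^I)$, and $\chi$ carries only negative momenta $q_v$.

Let $L=(K_1+3)b_0$, with a constant $K_1$ fixed in Step 3. Write
$$1=\chi+\zeta_++\zeta_-+\zeta_0,\qquad\zeta_\pm(v)=(1-\chi(v))\,\Theta(\pm v-L-1).$$
The functions $\zeta_\pm$ are supported in $\pm v\ge L$. The function $\zeta_0$ is supported in $|v|\le L+1$, where it and its first $M$ derivatives are $O((L/\ell)^I)$. Since $L=O(\ln\gamma)$, the vector $J(f_{\omega\tau}\zeta_0)\psi_y$ is negligible for large $I$. By the triangle inequality, it suffices to bound (17) for each of the other three pieces.

We shall use the following identity. For $\zeta=\chi$ or $\zeta_\pm$, Plancherel's theorem in $\tau$ gives
$$\int d\tau\,\Big|\int dv\,e^{iq_vv}\,d\Big(\frac{v+\tau}{\omega}\Big)\zeta(v)\Big|^2=2\pi\omega\int d\kappa\,\rho(\kappa)^2\,|\hat\zeta(q_v+\kappa/\omega)|^2 .\tag{18}$$
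For $\zeta_\pm$ we need it only at $q_v>0$, away from the singularity of $\hat\zeta_\pm$ at zero.

**Step 3: the long parts are bounded by their vacuum norms.** Let $f=f_{\omega\tau}\zeta_+$ and $X(y')=J(f)A(4b_0,y')\Omega$. By (3), $\|X\|\le C\gamma^{C_0}$. By Lemma 1,
$$J(f)\psi_y=\int d^3y'\,k_{4b_0}(y'-y)\,X(y').$$
For $y\in\cal B$, the region $|y'|>K_1b_0$ contributes a vector of norm at most
$$\gamma^{C_0}C^nb_0^3\,\big(1+(K_1-2)/5\big)^{3-n}.$$
We fix $K_1$ so that this is negligible.

Now let $|y'|\le K_1b_0$. Truncate $w$ smoothly to $|u|\le b_0$, and truncate $h$ to $|z|\le b_0$. By (3), (6) and (7), the errors are negligible when $K$ is large. The truncated test function $f'$ and the truncated operator $A'$ are localized in
$$\{u\le b_0,\ v\ge(K_1+3)b_0\}\qquad\text{and}\qquad\{u\ge2b_0,\ v\le(K_1+2)b_0\},$$
respectively. These two wedges are spacelike to each other. Hence
$$\|J(f')A'\Omega\|=\|A'J(f')\Omega\|\le\|h\|_{L^1}\|A_0\|\,\|J(f')\Omega\|.\tag{19}$$
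This inequality replaces the unitarity bound on partial waves. It gives $\|X(y')\|\le C\|J(f)\Omega\|+O(\gamma^{-10})$.

Since $|\hat k_t|\le1$, convolution with $k_t$ is a contraction on square-integrable vector-valued functions. Applying this to $X$ restricted to $|y'|\le K_1b_0$, we get
$$\int_{\cal B}d^3y\,\|J(f)\psi_y\|^2\le Cb_0^3\,\|J(f)\Omega\|^2+O(\gamma^{-19}).\tag{20}$$
The same argument with the time $-4b_0$ proves (20) for $f=f_{\omega\tau}\zeta_-$.

**Step 4: the vacuum norms.** The Källén–Lehmann representation reads
$$\|J(f)\Omega\|^2=c\int_{q^0>0}d^4q\,|\hat f(q)|^2\,\big(s+(q^1)^2\big)R(s),\qquad s=q^2\ge\mu^2 .$$
The first two derivatives of $\zeta_\pm$ have $L^1$ norms bounded independently of $\gamma$. Therefore
$$|\hat\zeta_\pm(\xi)|\le\frac{C}{\xi(1+\xi)}\qquad(\xi>0).$$
In the spectral integral $q_u\asymp\gamma$ and $q_\perp$ is bounded. Also $q_v=(s+q_\perp^2)/4q_u\ge cs/\gamma$ and $dq_v=ds/4q_u$. Using (18),
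$$\int d\tau\,\|J(f_{\omega\tau}\zeta_\pm)\Omega\|^2\le C\gamma\int_{\mu^2}^\infty\frac{ds}{\gamma}\,\frac{\gamma^2\,sR(s)}{s^2(1+s/\gamma)^2}=C\gamma^2G(\gamma).$$
Together with (20), this shows that the long parts contribute at most $C\gamma^3b_0^2G(\gamma)+O(1)$ to (17).

**Step 5: the middle part.** We have $\hat\chi(\xi)=2\pi\ell\,\phi(-\ell\xi)$. For $\zeta=\chi$, the right side of (18) is thus at most $C\gamma\ell^2$, and it vanishes unless $1/\ell\le-q_v\le3/\ell$. All these momenta are spacelike, with
$$Q^2\asymp\gamma/\ell,\qquad x'\asymp1/\ell .$$

Extend the $y$ and $\tau$ integrations in (17) to all values and apply (11)–(13). The contribution of the middle part is at most
$$C\gamma\ell^2\int_{Q^2\asymp\gamma/\ell}dQ^2\int_{x'\asymp1/\ell}\frac{dx'}{x'^2}\,F_2(x',Q^2).$$
By (A4), this does not exceed
$$C\gamma\ell^2\cdot\ell^{N_0+2}\,(\gamma/\ell)^{2-\eta}\le C\gamma^{3-\eta}\ell^{N_0+3}=C\gamma^3 .$$
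Adding the pieces proves the proposition. ∎

### 3.3 Completion of the proof

Propositions 1 and 2, combined with (14), give
$$c\gamma^3\bar F_2(x)\le T\le1+C\gamma^3n^2[1+G(\gamma)].$$
Since $n\asymp\ln(1/x)$ and $G(\gamma)\asymp G(1/x)$, this is (4). ∎

Some comments on the scope of the result are in order.

*i)* The factor $\ln^2(1/x)$ is the area of the disc $|b|\le b_0$. The factor $G$ is essentially the mass integral in Gribov's formula (2). Its cutoff at $s\sim W^2$ is now derived, and no transitions between masses are neglected. For a current with $\int R\,ds/s<\infty$, (4) gives the Froissart exponent $2$.

*ii)* The bound is for bin averages. The axioms define $F_2$ only as a positive measure, and narrow resonances make averaging necessary for hadronic bounds as well [17].

*iii)* The constant $C$ depends on the theory and on $Q_1,Q_2$, and we have not evaluated it. The theorem therefore does not say at which $x$ the damping sets in.

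*iv)* Real photons are not covered, because the damping in (16) requires $\kappa>0$.

*v)* We do not claim that the exponent $3$ is optimal in QCD. The model estimate $5/2$ of [10] is compatible with (5).

## 4 Comparison of the bound with the Regge models and conclusions

Put $Y=\ln(1/x)$. Assume that $\bar F_2$ is positive and continuously differentiable at small $x$, so that a slope exists. Define
$$\lambda=\frac{\ln\bar F_2}{Y},\qquad B_x=\frac{d\ln\bar F_2}{dY}=\lambda+Y\frac{d\lambda}{dY}.$$

**Corollary.** *Under (A1)–(A5), the following statements hold.*

1. *The effective intercept satisfies*
$$1+\lambda\le1+\frac{3\ln Y+C}{Y}.$$

2. *For fixed large $Y_0$ and all $Y>Y_0$,*
$$\frac1{Y-Y_0}\int_{Y_0}^YB_x\,dY'\le\frac{3\ln Y+C}{Y-Y_0}.$$
*Moreover,*
$$\liminf_{x\to0}\,B_x\ln(1/x)\le3 .\tag{21}$$

3. *For small fixed $x_0$, the Mellin transform $\int_{Q_1^2}^{Q_2^2}dQ^2\int_0^{x_0}dx\,x^{j-2}F_2$ is holomorphic for ${\rm Re}\,j>1$. It is $O(({\rm Re}\,j-1)^{-4})$ as ${\rm Re}\,j\to1$.*

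*Proof.* The first two inequalities follow by taking the logarithm of (5). If (21) failed, we would have $B_x\ge(3+c)/Y$ for all large $Y$. Integration would give $\bar F_2\ge c'Y^{3+c}$, contradicting (5).

For the last statement, divide the $x$ integral into dyadic bins and use $F_2\ge0$. The transform is then dominated by $C\sum_k k^3\,2^{-k({\rm Re}\,j-1)}$. ∎

The Soft Dipole and Generalized Logarithmic Pomeron models of [2] give $B_x\ln(1/x)\to1$. The Cudell–Soyez model [18] gives $B_x\ln(1/x)\to2$. All three respect (21), and the asymptotic damping they predict no longer depends on the choice of a model.

An $x$-independent positive slope, disfavoured in [2] on the ground of Pomeron universality, is now excluded without that hypothesis. In particular, the soft and hard powers of [8] can describe only a finite range of $x$ at fixed $Q^2$. The same applies to any other fixed power with $\lambda>0$.

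Our **conclusion** is that locality, the mass gap and mild short-distance behaviour force the rise of $F_2$ at fixed $Q^2$ to slow down to at most $\ln^3(1/x)$. The Pomeron intercept in deep inelastic scattering cannot exceed one, and a pole at $j=1$ can be at most of fourth order.

## References

[1] H1 Collaboration, C. Adloff et al., Phys. Lett. B 520 (2001) 183.

[2] P. Desgrolard, A. Lengyel, E. Martynov, hep-ph/0110149.

[3] M. Froissart, Phys. Rev. 123 (1961) 1053.

[4] A. Martin, Nuovo Cim. A 42 (1966) 930.

[5] V. A. Petrov, *Unitarity effects at low x*, hep-ph/9609234.

[6] W. Buchmüller, D. Haidt, hep-ph/9605428.

[7] P. V. Landshoff, *Fundamental problems with hadronic and leptonic interactions*, arXiv:0903.1523.

[8] A. Donnachie, P. V. Landshoff, Phys. Lett. B 437 (1998) 408.

[9] V. N. Gribov, Sov. Phys. JETP 30 (1970) 709.

[10] E. Gotsman, E. M. Levin, U. Maor, Eur. Phys. J. C 5 (1998) 303, hep-ph/9708275.

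[11] A. L. Ayala, M. B. Gay Ducati, E. M. Levin, hep-ph/9607210; T. C. Rogers, M. Strikman, hep-ph/0512311.

[12] H. Epstein, V. Glaser, A. Martin, Commun. Math. Phys. 13 (1969) 257.

[13] R. Haag, *Local Quantum Physics*, 2nd ed., Springer, 1996.

[14] J. Maldacena, S. H. Shenker, D. Stanford, JHEP 08 (2016) 106; T. Hartman, S. Kundu, A. Tajdini, JHEP 07 (2017) 066.

[15] D. J. Gross, F. Wilczek, Phys. Rev. D 9 (1974) 980; H. Georgi, H. D. Politzer, Phys. Rev. D 9 (1974) 416; T. Appelquist, H. Georgi, Phys. Rev. D 8 (1973) 4000.

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[17] M. Correia, A. Georgoudis, A. L. Guerrieri, *Bootstrapping the Froissart bound at finite energy*, arXiv:2612.45479.

[18] J. R. Cudell, G. Soyez, Phys. Lett. B 516 (2001) 77.
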